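\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}

\newcommand{\CDH}{\ensuremath{\mathsf{CDH}}}
\newcommand{\filt}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\powerw}{\mathcal{P}(\omega)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cF}{c_{\filt}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\swapnumbers
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\title[Countable dense homogeneity of function spaces]{Countable dense
homogeneity of function spaces via weighted norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a countable space in which exactly one point is not isolated.
Hern\'andez-Guti\'errez showed that $C_p(X)$ is countable dense homogeneous
precisely when the neighborhoods of that point form a non-meager $P$-filter.
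We give a short, self-contained proof of both implications by passing to a
weighted copy of the Banach space $c_0$. The only tools are the Baire category
theorem and the contraction principle.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, \emph{space} means Tychonoff space.

A separable space is called \emph{countable dense homogeneous}, or \CDH{}, when
its autohomeomorphisms act transitively on its countable dense subsets. Filters
on $\omega$, viewed inside the Cantor set, are a natural test case for this
notion. Hern\'andez-Guti\'errez and Hru\v s\'ak \cite{hg-hr} proved that
non-meager $P$-filters are \CDH{}, and Kunen, Medini and Zdomskyy \cite{kmz}
proved that no other free filter is.

Tkachuk asked for which $X$ the space $C_p(X)$ of continuous real functions,
with pointwise convergence, is \CDH{} (see \cite[Question 1.1]{hg}). The subject
of this paper is the following answer for one class of spaces.

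\begin{thm}[Hern\'andez-Guti\'errez \cite{hg}]\label{thm-main}
Suppose that $\infty$ is the only non-isolated point of a countable space $X$.
The following are equivalent.
\begin{enumerate}[label=(\alph*)]
 \item $C_p(X)$ is \CDH{}.
 \item The neighborhood filter of $\infty$ is a non-meager $P$-filter.
\end{enumerate}
\end{thm}

As in \cite{hg}, the neighborhood filter is identified with its trace on the set
of isolated points. Related later results can be found in \cite{dkm} and
\cite{medini}, but the original proof of Theorem \ref{thm-main} is the only one
that we know of. There, sufficiency of (b) is proved by putting two dense sets
in general position in the Hilbert cube, building a tree of homeomorphisms of
three-dimensional cubes, and selecting a branch by Laflamme's tree
characterization of non-meager $P$-filters, applied to the countable power of
the filter. Necessity is reduced, through Cantor schemes, to the results of
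\cite{kmz} on the Miller property.

Our proof uses none of this. Its main point is that, for a non-meager filter,
countably many statements about pointwise approximation can be upgraded to
approximation in one weighted supremum norm (Lemma \ref{lemma-weight}). This
lemma serves both implications. For necessity, it would turn a closed copy of
the rationals into a complete metric space. For sufficiency, it makes two given
countable dense sets norm dense in the same Banach space, where a small
Lipschitz perturbation of the identity carries one onto the other.

Several ingredients have earlier sources. The plan of the necessity proof is that
of \cite{kmz} and \cite{hg}, with Lemma \ref{lemma-weight} in place of
\cite[Lemma 7]{kmz}. It includes arguments of Fitzpatrick and Zhou \cite{fz} and
of Marciszewski \cite{marciszewski}. In the sufficiency proof, the idea of
preserving the function space by controlling $h(x)-x$ is taken from
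\cite[Lemma 5.2]{hg}; see also \cite{hg-hr}. The idea of making two countable
sets dense in an auxiliary Banach space, and then matching them by a series of
small perturbations, was used by Schenke and Shkarin
\cite[Theorem 1.5 and Lemma 4.2]{ss} for linear operators on Fr\'echet spaces,
extending work of Grivaux \cite{grivaux}. Our Lemma \ref{lemma-homeo} is a
non-linear version of their matching argument. For Lipschitz countable dense
homogeneity of Banach spaces themselves, see Dijkstra \cite{dijkstra}. These
references are given for credit only, as we prove everything that we need from
them.

Section \ref{section-general} contains two general observations and the
definition of the norms. In Section \ref{section-filters} we restate the theorem
for sequence spaces and prove the main lemma. Sections \ref{section-nec} and
\ref{section-suf} contain the two implications.

\section{General remarks}\label{section-general}

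Let $D$ be a countable dense subset of a \CDH{} space $Z$. Then every countable
$Q\subset Z$ can be \emph{moved into} $D$ by an autohomeomorphism of $Z$: take
one that maps $Q\cup D$ onto $D$. A first consequence is the following known
fact, which goes back to \cite{fz}.

\begin{lemma}\label{lemma-meager}
If a metrizable \CDH{} space $Z$ contains a copy of $\R$, then $Z$ is not meager
in itself.
\end{lemma}
\begin{proof}
Suppose that $Z$ is the union of closed nowhere dense sets
$N_0\subset N_1\subset\cdots$. Let $\{U_k:k<\omega\}$ be a base of non-empty
open sets and pick $d_k\in U_k\setminus N_k$. The set $D=\{d_k:k<\omega\}$ is
dense and has finite intersection with each $N_k$. By moving the rationals of
the given copy of $\R$ into $D$, we get an embedding $e\colon\R\to Z$ with
$e[\Q]\subset D$. By the Baire category theorem, one of the closed sets
$e^{-1}[N_k]$ contains a non-empty open interval. Then $D\cap N_k$ is infinite,
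a contradiction.
\end{proof}

Subsets of $\R^\omega$ carry the product topology unless a norm is mentioned.
Inequalities, absolute values and maxima of sequences are taken coordinatewise.
Let $\Delta$ be the set of rational sequences with finite support, which is
countable and dense in $\R^\omega$.

A \emph{weight} is a sequence $u\in(0,\infty)^\omega$. For a weight $u$, let
$$
c_0(u)=\Big\{x\in\R^\omega:\lim_{n\to\infty}\frac{x(n)}{u(n)}=0\Big\}
\qquad\text{and}\qquad
\norm{x}_u=\sup_{n<\omega}\frac{\abs{x(n)}}{u(n)}.
$$
Division by $u$ is a linear isometry of $c_0(u)$ onto $c_0$. Hence $c_0(u)$ is a
Banach space and $\Delta$ is norm dense in it. Norm convergence implies
coordinatewise convergence, and $c_0(z)\subset c_0(u)$ whenever $z\leq u$ are
weights.

\section{Spaces with one non-isolated point}\label{section-filters}

Filters are assumed to be proper and \emph{free}, so every cofinite set belongs
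to them. We identify $\powerw$ with $2^\omega$, and $n\in\omega$ with
$\{0,\dots,n-1\}$. A filter $\filt$ on $\omega$ is \emph{non-meager} if it is
not a meager subset of $2^\omega$. A set $A$ is a \emph{pseudointersection} of
$\{A_k:k<\omega\}$ if each $A\setminus A_k$ is finite, and $\filt$ is a
\emph{$P$-filter} if it contains a pseudointersection of each of its countable
subfamilies. Define
$$
\cF=\big\{x\in\R^\omega:\{n:\abs{x(n)}<\varepsilon\}\in\filt
\text{ for all }\varepsilon>0\big\}.
$$
This is a linear subspace of $\R^\omega$ that contains $\Delta$. Since
$\abs{x}\leq\norm{x}_u\,u$ for $x\in c_0(u)$, we have
\begin{equation}\label{eq-inclusion}
c_0(u)\subset\cF\quad\text{for every weight }u\in\cF.
\end{equation}

We will prove Theorem \ref{thm-main} in the following form.

\begin{thm}\label{thm-seq}
For a filter $\filt$ on $\omega$, the space $\cF$ is \CDH{} if and only if
$\filt$ is a non-meager $P$-filter.
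\end{thm}

To deduce Theorem \ref{thm-main}, write $X=\{\infty,1,2,\dots\}$ and let $\G$ be
the trace on $\{1,2,\dots\}$ of the neighborhood filter of $\infty$. Let
$\filt=\{A\subset\omega:A\setminus\{0\}\in\G\}$. As a subset of the Cantor set,
$\filt$ is $2\times\G$, so it is non-meager exactly when $\G$ is. It is also a
$P$-filter exactly when $\G$ is. Finally,
$$
f\mapsto\big(f(\infty),\ f(1)-f(\infty),\ f(2)-f(\infty),\ \dots\big)
$$
is a homeomorphism of $\R^X$ onto $\R^\omega$ that takes $C_p(X)$ onto $\cF$.

We now come to the main lemma. The choice of the set $B$ in its proof is the
easy half of Talagrand's characterization of non-meager filters
\cite{talagrand}.

\begin{lemma}\label{lemma-weight}
Let $\filt$ be a non-meager filter and let $z\in\cF$ be a weight. For each
$j<\omega$, let $S_j\subset c_0(z)$ be a set whose closure in $\R^\omega$
contains $0$. Then there is a weight $u\in\cF$ such that $u\geq z$ and
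$$
\inf\{\norm{x}_u:x\in S_j\}=0\quad\text{for all }j<\omega.
$$
\end{lemma}
\begin{proof}
Let $k_0=0$. Given $k_i$, use the hypothesis on closures to pick
$x_{i,j}\in S_j$, for each $j\leq i$, such that
\begin{equation}\label{eq-small}
\abs{x_{i,j}(n)}\leq 2^{-i}z(n)
\end{equation}
for all $n<k_i$. These finitely many points lie in $c_0(z)$, so there is
$k_{i+1}>k_i$ such that they also satisfy \eqref{eq-small} for all
$n\geq k_{i+1}$. Thus \eqref{eq-small} holds for all $n$ outside the interval
$I_i=[k_i,k_{i+1})$.

The subsets of $\omega$ that are disjoint from infinitely many of the $I_i$ form
a dense $G_\delta$ in $\powerw$. Since $\filt$ is non-meager, it contains such a
set $B$. For $n\in I_i$, define
$$
u(n)=\begin{cases}
z(n) & \text{if }n\in B,\\
z(n)+2^{i}\max_{j\leq i}\abs{x_{i,j}(n)} & \text{if }n\notin B.
\end{cases}
$$
Then $u\geq z$, and $u\in\cF$ because $u$ agrees with $z$ on $B$. For each of
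the infinitely many $i$ with $B\cap I_i=\emptyset$, we have
$\norm{x_{i,j}}_u\leq2^{-i}$ for all $j\leq i$.
\end{proof}

\section{Proof of necessity in Theorem \ref{thm-seq}}\label{section-nec}

Call a space \emph{crowded} if it is non-empty and none of its points is
isolated. The next lemma is a variant of Marciszewski's construction
\cite[Lemma 2.1]{marciszewski}, which is also presented in the proof of
\cite[Theorem 10]{kmz}.

\begin{lemma}\label{lemma-rationals}
If a filter $\filt$ is not a $P$-filter, then $\cF$ has a countable, closed,
crowded subset.
\end{lemma}
\begin{proof}
Take members $A_0\supset A_1\supset\cdots$ of $\filt$ with no pseudointersection
in $\filt$. For $s\subset\omega$, let
$$
B_s=\{n\in\omega:n\in A_{\abs{s\cap n}}\},
$$
and let $\varphi(s)$ be the characteristic function of $\omega\setminus B_s$.
The map $\varphi\colon\powerw\to\R^\omega$ is continuous because $\varphi(s)(n)$
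depends only on $s\cap n$. If $s$ is finite, then $B_s\supset A_{\abs{s}}$, so
$B_s\in\filt$. If $s$ is infinite, then $B_s$ is a pseudointersection of the
$A_k$, so $B_s\notin\filt$. Therefore
\begin{equation}\label{eq-finite}
\varphi(s)\in\cF\quad\text{if and only if}\quad s\text{ is finite}.
\end{equation}

The set $Q=\varphi[\powerw]\cap\cF$ is non-empty and countable by
\eqref{eq-finite}, and it is closed in $\cF$ because $\varphi[\powerw]$ is
compact. Suppose that $U\cap Q=\{q\}$ for some open $U\subset\R^\omega$. Then
$\varphi(s)=q$ for all finite $s$ in the non-empty open set $\varphi^{-1}[U]$.
The finite sets are dense in $\powerw$, so $\varphi(s)=q$ for all
$s\in\varphi^{-1}[U]$. Some such $s$ is infinite, which contradicts
\eqref{eq-finite}. Hence $Q$ is crowded.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm-seq}]
Assume that $\cF$ is \CDH{}. By Lemma \ref{lemma-meager} it is not meager in
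itself. Being dense, it is then not meager in $\R^\omega$. So $\cF\cap G$ is not
meager in the dense $G_\delta$ set $G=(\R\setminus\{-1,1\})^\omega$. Define
$\pi\colon G\to\powerw$ by $\pi(x)=\{n:\abs{x(n)}<1\}$. This map is continuous
and open, being a product of continuous open surjections
$\R\setminus\{-1,1\}\to2$. Hence preimages of meager sets under $\pi$ are
meager. Since $\cF\cap G\subset\pi^{-1}[\filt]$, the filter $\filt$ is
non-meager.

Suppose that $\filt$ is not a $P$-filter, and let $Q$ be given by Lemma
\ref{lemma-rationals}. After moving $Q$ into $\Delta$ by an autohomeomorphism of
$\cF$, we may assume that $Q\subset\Delta$. As $Q$ is crowded, Lemma
\ref{lemma-weight} applies to the weight $z(n)=2^{-n}$ and the countably many
sets
$$
\{x-q:x\in Q,\ x\neq q\},\qquad q\in Q.
$$
It gives a weight $u\in\cF$ such that $Q$ is crowded in the norm topology of
$c_0(u)$. By \eqref{eq-inclusion}, the Banach space $c_0(u)$ is continuously
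included in $\cF$, so $Q$ is also norm closed. Thus $Q$ is a countable, crowded,
complete metric space, contrary to the Baire category theorem.
\end{proof}

\section{Proof of sufficiency in Theorem \ref{thm-seq}}\label{section-suf}

The $P$-filter property is needed only to provide the initial weight in Lemma
\ref{lemma-weight}.

\begin{lemma}\label{lemma-P}
Let $\filt$ be a $P$-filter and let $\{x_j:j<\omega\}\subset\cF$. Then there is
a weight $z\in\cF$ such that $\{x_j:j<\omega\}\subset c_0(z)$.
\end{lemma}
\begin{proof}
Each sequence $y_k=2^k\max_{j\leq k}\abs{x_j}$ belongs to $\cF$. Let $A\in\filt$
be a pseudointersection of the sets $\{n:y_k(n)<2^{-k}\}$. Choose
$0=m_0<m_1<\cdots$ such that $y_k(n)<2^{-k}$ whenever $k\geq1$ and
$n\in A\setminus m_k$. Define
$$
z(n)=2^{-k}+y_k(n)\quad\text{for }m_k\leq n<m_{k+1}.
$$
For $k\geq1$ we have $z(n)<2^{1-k}$ for all $n\in A\setminus m_k$, so $z\in\cF$.
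For $k\geq j$ we have $\abs{x_j(n)}\leq2^{-k}z(n)$ for all $n\geq m_k$, so
$x_j\in c_0(z)$.
\end{proof}

The construction of the homeomorphism does not involve the filter. It follows
the back-and-forth scheme of \cite{grivaux} and \cite{ss}, with distance
functions in place of linear functionals.

\begin{lemma}\label{lemma-homeo}
Let $u$ be a weight and let $D,E$ be countable norm dense subsets of $c_0(u)$.
Then there is a homeomorphism $h\colon\R^\omega\to\R^\omega$ such that $h[D]=E$
and $h(x)-x\in c_0(u)$ for all $x\in\R^\omega$.
\end{lemma}
\begin{proof}
Write $Y=c_0(u)$ and $\norm{\cdot}=\norm{\cdot}_u$. The formula
$$
\rho(x,y)=\sup_{n<\omega}\ \min\Big\{2^{-n},\frac{\abs{x(n)-y(n)}}{u(n)}\Big\}
$$
defines a complete, translation invariant metric that induces the product
topology of $\R^\omega$. For $x,y\in Y$ we have $\rho(x,y)\leq\norm{x-y}$.
\medskip

\noindent{\it Claim}: Suppose that $g\colon\R^\omega\to Y$ satisfies
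$\norm{g(x)-g(y)}\leq\frac12\rho(x,y)$ for all $x,y\in\R^\omega$. Then
$f(x)=x+g(x)$ is an autohomeomorphism of $\R^\omega$. Moreover, $f[Y]=Y$ and
$f\restriction Y$ is norm continuous.
\medskip

Indeed, for each $w\in\R^\omega$ the map $x\mapsto w-g(x)$ is a contraction of
$(\R^\omega,\rho)$, so it has exactly one fixed point. This says that $f$ is a
bijection. By translation invariance and the triangle inequality,
$$
\abs{\rho(f(x),f(y))-\rho(x,y)}\leq\rho(g(x),g(y))\leq\tfrac12\rho(x,y),
$$
so $f$ and $f^{-1}$ are Lipschitz. Since $g$ takes values in $Y$, we have
$f(x)\in Y$ if and only if $x\in Y$. Finally,
$\norm{f(x)-f(y)}\leq\frac32\norm{x-y}$ for $x,y\in Y$. This proves the Claim.
\medskip

Enumerate $D$ and $E$ in type $\omega$. We will recursively choose $d_k\in D$,
$e_k\in E$ and $v_k\in Y$ with $\norm{v_k}<2^{-k-2}$. Given the choices for
$i<k$, define
$$
\lambda_k(x)=\min\big(\{1\}\cup\{\rho(x,d_i):i<k\}\big)
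\qquad\text{and}\qquad
h_k(x)=x+\sum_{i<k}\lambda_i(x)v_i.
$$
The function $\lambda_k\colon\R^\omega\to[0,1]$ is $1$-Lipschitz for $\rho$ and
vanishes exactly on $\{d_i:i<k\}$. Since $\sum_{i<\omega}2^{-i-2}=\frac12$, the
Claim applies to $h_k$. Our inductive hypothesis is that $h_k(d_i)=e_i$ for all
$i<k$.

At step $k$, we first find $d_k\in D$ and $e_k\in E$ such that
\begin{equation}\label{eq-step}
\norm{e_k-h_k(d_k)}<2^{-k-2}\lambda_k(d_k).
\end{equation}

\noindent\underline{Case 1:} $k$ is even. Let $d_k$ be the first element of
$D\setminus\{d_i:i<k\}$. Then $\lambda_k(d_k)>0$ and $h_k(d_k)\in Y$, so the
norm density of $E$ provides $e_k$.\medskip

\noindent\underline{Case 2:} $k$ is odd. Let $e_k$ be the first element of
$E\setminus\{e_i:i<k\}$. The point $p=h_k^{-1}(e_k)$ lies in $Y$, and by the
inductive hypothesis it differs from every $d_i$ with $i<k$. So
$\lambda_k(p)>0$, and $p$ belongs to the norm open set
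$$
\{x\in Y:\norm{e_k-h_k(x)}<2^{-k-2}\lambda_k(x)\}.
$$
Let $d_k$ be any element of $D$ in this set.\medskip

In both cases, put $v_k=(e_k-h_k(d_k))/\lambda_k(d_k)$. Then
$\norm{v_k}<2^{-k-2}$ by \eqref{eq-step}, and $h_{k+1}(d_k)=e_k$. For $i<k$ we
still have $h_{k+1}(d_i)=e_i$, because $\lambda_k(d_i)=0$. This completes the
recursion.

Now let
$$
h(x)=x+\sum_{k<\omega}\lambda_k(x)v_k.
$$
The series converges absolutely in the Banach space $Y$, and its sum satisfies
the hypothesis of the Claim. So $h$ is an autohomeomorphism of $\R^\omega$ with
$h(x)-x\in Y$ for all $x$. Also, $h(d_i)=\lim_k h_k(d_i)=e_i$ for all $i$. The
even steps exhaust $D$ and the odd steps exhaust $E$, so $h[D]=E$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm-seq}]
Assume that $\filt$ is a non-meager $P$-filter. The space $\cF$ is separable
since it contains $\Delta$. Let $D$ and $E$ be countable dense subsets of $\cF$;
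they are then dense in $\R^\omega$. By Lemma \ref{lemma-P}, there is a weight
$z\in\cF$ with $D\cup E\subset c_0(z)$. Apply Lemma \ref{lemma-weight} to $z$
and the countably many translates
$$
D-q\quad\text{and}\quad E-q,\qquad q\in\Delta.
$$
We obtain a weight $u\in\cF$ such that $D\cup E\subset c_0(u)$ and the norm
closures of $D$ and of $E$ both contain $\Delta$. Hence $D$ and $E$ are norm
dense in $c_0(u)$.

Let $h$ be given by Lemma \ref{lemma-homeo}. By \eqref{eq-inclusion}, we have
$h(x)-x\in\cF$ for all $x\in\R^\omega$. As $\cF$ is a linear subspace,
$h(x)\in\cF$ if and only if $x\in\cF$. Therefore $h$ restricts to an
autohomeomorphism of $\cF$ that maps $D$ onto $E$.
\end{proof}

\end{document}
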